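\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,xspace}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\El}{\mathscr{E}}
\newcommand{\ES}{\mathscr{E}^{\mathscr{S}}}
\newcommand{\xs}{\xi^{\mathscr{S}}}
\newcommand{\Oc}{\mathcal{O}_c}
\newcommand{\R}{\mathrm{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\triv}{\{1\}}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}

\title{A short proof of the closure properties of\\ $\Sc$-well-founded groups}
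\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C. D. Reid enlarged the class of elementary totally disconnected, locally
compact (\tdlc) groups to a class $\ES$ that contains many compactly generated
simple groups and still has an ordinal rank. His main theorem gives the closure
properties of $\ES$, with inequalities for the rank. We prove this theorem using
only basic facts about the elementary rank, one compactness argument and some
commutator calculations. Reduced envelopes, chief blocks and the theory of
normal compressions are not needed. Two of the inequalities come out slightly
sharper, and Reid's description of $\ES$ by generators follows quickly.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Induction in a \tdlc group $G$ often proceeds through the set $\Oc(G)$ of its
compactly generated open subgroups. For example, one can pass from $G$ to some
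$O\in\Oc(G)$, then to the intersection $\Res(O)$ of the open normal subgroups of
$O$, and repeat. P. Wesolek \cite{Wes} showed that the second-countable groups
for which this process always reaches $\triv$ are the \textbf{elementary} ones:
those obtained from profinite and discrete groups by extensions and countable
increasing unions of open subgroups. The process defines their
\textbf{elementary rank}:
\begin{equation}\label{eq:xi}
\xi(\triv)=1,\qquad
\xi(G)=\sup\{\xi(\Res(O))\mid O\in\Oc(G)\}+1\quad\text{for }G\neq\triv.
\end{equation}
The same formula is used for \textbf{regionally elementary} groups, that is,
for groups $G$ such that all members of $\Oc(G)$ are elementary.

Let $\Sc$ denote the class of \tdlc groups that are topologically simple,
compactly generated and not discrete. Every $S\in\Sc$ satisfies $\Res(S)=S$, so
the process makes no progress on $S$, and $S$ is not elementary. In \cite{Reid},
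Reid modified the process so that it can continue into the open subgroups of
such a group. The purpose of this article is to give a short and direct proof
that the resulting rank is well behaved.

\subsection{The class of $\Sc$-well-founded groups}

From now on all ambient groups are \tdlc and first-countable; in particular, the
compactly generated ones are second-countable. A compactly generated group $K$
has a least closed normal subgroup whose quotient is elementary of finite rank
\cite[Proposition~3.19]{RW-Dense}. This subgroup is usually denoted by
$\Res_\omega(K)$; we shorten the notation to $\R(K)$.

\begin{defn}[{\cite{Reid}}]\label{def:ll}
For $K$ compactly generated, let $\mc L(K)$ be the set of closed normal
subgroups $M$ of $\R(K)$ with $\R(K)/M\in\Sc$, and let $\mc M(K)$ consist of the
members of $\mc L(K)$ that have finitely many $K$-conjugates. Write $H\ll K$ if
$K$ is not compact, $H\in\Oc(K)$, and
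\begin{enumerate}[(a)]
\item $H\R(K)/\R(K)$ is compact;
\item $\R(H)\le M$ for every $M\in\mc M(K)$.
\end{enumerate}
A group $G$ is \textbf{$\Sc$-well-founded}, or belongs to $\ES$, if there is no
infinite sequence $K_0\gg K_1\gg\cdots$ in $\Oc(G)$. In that case, for
$K\in\Oc(G)$ put $\rho(K)=0$ if $K$ has no $\ll$-predecessor, and otherwise
\begin{equation}\label{eq:rho}
\rho(K)=\sup\{\rho(H)\mid H\ll K\}+1.
\end{equation}
The rank of $G$ is $\xs(G)=\sup\{\rho(K)\mid K\in\Oc(G)\}+1$.
\end{defn}

Following \cite{ReidDistal}, call a closed subgroup $H$ of $G$ a \textbf{RIO
subgroup} if each member of $\Oc(H)$ is an intersection of open subgroups of
$G$. We write $\alpha^+$ for the first successor ordinal that is at least
$\alpha$. Here is the theorem to be proved.

\begin{thm}[{Reid \cite[Theorem~1.4]{Reid}; see Sections~\ref{sec:rio}--\ref{sec:ext}}]
\label{thm:main}
The following hold for every first-countable \tdlc group $G$.
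\begin{enumerate}[(i)]
\item If $G$ is regionally elementary, then it lies in $\ES$, and
\[
\xs(G)\le\xi(G)\le\omega\cdot(\xs(G)-1)+2\le\omega\cdot\xs(G)+1.
\]
\item If $G\in\ES$, then every RIO subgroup $H$ of $G$ lies in $\ES$, and
$\xs(H)\le\xs(G)$.
\item If $\mc D\subseteq\ES$ is an upward directed family of RIO subgroups of
$G$ with dense union, then $G\in\ES$ and
$\xs(G)=(\sup_{D\in\mc D}\xs(D))^+$.
\item For a closed normal subgroup $N$, the group $G$ lies in $\ES$ exactly when
both $N$ and $G/N$ do, and then
\[
\max\{\xs(N),\xs(G/N)\}\le\xs(G)\le(\xs(N)-1)+\xs(G/N).
\]
\item If $\mc N$ is a family of closed normal subgroups with trivial
intersection and $G/N\in\ES$ for each $N\in\mc N$, then $G\in\ES$. With
$\alpha=\sup_{N\in\mc N}\xs(G/N)$, we have
\[
\alpha\le\xs(G)\le 1+\alpha^+\le 1+\alpha+1.
\]
\end{enumerate}
\end{thm}

In (i) and (v), the rightmost bounds are the ones stated by Reid. He obtains
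$1+\alpha^+$ when $\mc N$ is filtering \cite[Proposition~4.19]{Reid}. Our proof
also covers the more general classes of simple groups that he allows in place of
$\Sc$; see Remark~\ref{rmk:general}.

For $K$ compactly generated, define the closed characteristic subgroup
\[
\Delta(K)=\R(K)\cap\bigcap_{M\in\mc M(K)}M.
\]
With little further work we recover Reid's decomposition results.

\begin{thm}[{Reid \cite[Theorems~1.5 and 1.6]{Reid}; see Section~\ref{sec:decomp}}]
\label{thm:decomp}
\leavevmode
\begin{enumerate}[(i)]
\item If $G\in\ES$ is compactly generated and not compact, then $\mc M(G)$ is
finite and $\xs(\Delta(G))<\xs(G)$.
\item Under extensions and directed unions of open subgroups, the discrete
groups, the first-countable profinite groups and the groups in $\Sc\cap\ES$
generate exactly the class $\ES$.
\end{enumerate}
\end{thm}

The series displayed in \cite[Theorem~1.5]{Reid} is obtained from (i) by
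inserting, between $G$ and $\R(G)$, the elementary rank-$2$ series of
\cite[Theorem~3.25]{RW-Dense}.

\subsection{Relationship to earlier work}

The only previous proof of Theorem~\ref{thm:main} that we know of is the one in
\cite{Reid}. It draws on three bodies of theory. Reduced envelopes
\cite{ReidDistal} are used to compare the open subgroups of different groups.
Chief blocks \cite{RW-EC,RW-Dense} are used to count the members of $\mc L(K)$
and to remove them one at a time when passing to a quotient. Normal compressions
of Polish groups \cite{RW-Polish,RW-Dense} are used to follow simple factors
through homomorphisms. One of these inputs has since been simplified:
A. Le Boudec and Reid \cite[\S3]{LBR} give a short proof of the existence of
envelopes, inspired by an argument of P.-E. Caprace and N. Monod
\cite[Proposition~2.5]{CM}.

We replace the three theories as follows.
\begin{enumerate}[(1)]
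\item A form of the Caprace--Monod argument, Lemma~\ref{lem:filter}, serves
three purposes. It provides all we need about RIO subgroups, it reduces
Theorem~\ref{thm:main}(v) to finitely many quotients, and it shows in one
argument that $\mc M(K)$ is finite and that the members of $\mc L(K)$ have open
normalizers.
\item We only compare simple factors that lie inside a common group, where a
centralizer calculation suffices (Lemma~\ref{lem:simple}).
\item To lift $\ll$ through a quotient map, we intersect all the relevant
members of $\mc M(K)$ at once. The intersection still has dense image, because
$\R(K)$ is topologically perfect (Proposition~\ref{prop:quotient}).
\end{enumerate}
We also estimate $\rho$ before taking suprema, which removes the separate
treatment of limit ordinals from the rank inequalities.

The overall plan, of studying $\ll$ under cocompact inclusions and quotient maps
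and then arguing by induction, is Reid's. So are the division of $\mc M(K)$ into
two parts in Proposition~\ref{prop:quotient} and the deductions of
Theorems~\ref{thm:main}(iii) and~\ref{thm:decomp}. Several auxiliary statements
are also known; we give their sources where they occur, and prove them here.
Apart from general facts about locally compact groups, the proof of
Theorem~\ref{thm:main} quotes only the existence of $\R(K)$ and
Theorem~\ref{thm:known} below. We do not revisit Reid's examples or his results
on regionally normal maps.

\subsection{Structure of the article}

Section~\ref{sec:prelim} contains the lemmas that do not involve $\ll$. In
Section~\ref{sec:order} we determine how $\rho$ behaves under cocompact
inclusions and quotient maps. The two theorems are deduced in
Section~\ref{sec:closure}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

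Homomorphisms are continuous, and quotients are taken by closed normal
subgroups. A family of subgroups is \textbf{filtering} if it is nonempty and
directed downwards. A group is \textbf{topologically perfect} if its commutator
subgroup is dense, and \textbf{quasi-discrete} if the elements with open
centralizer are dense. Topologically simple groups are nontrivial by convention.

We use van Dantzig's theorem freely, as well as the fact that a closed cocompact
subgroup of a compactly generated locally compact group is compactly generated
(see \cite[Lemma~2.1]{CM}). The next two observations are standard.

\begin{lem}\label{lem:gen}
If $K$ is compactly generated, $U$ is a compact open subgroup and $X$ is a dense
subgroup, then $K=\grp{F}U$ for some finite $F\subseteq X$.
\end{lem}

\begin{proof}
Choose a compact symmetric generating set $Y$ with $Y=UYU$. Then $Y=FU$ for a
finite $F\subseteq X$, and $Y^n=F^nU$ for all $n\ge1$ by induction.
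\end{proof}

\begin{lem}\label{lem:dense}
Let $\phi:X\to Y$ be a homomorphism, with $Y$ topologically perfect. If finitely
many normal subgroups of $X$ each have dense image, then so does their
intersection.
\end{lem}

\begin{proof}
For two such subgroups, $\phi(B_1\cap B_2)$ contains $[\phi(B_1),\phi(B_2)]$,
whose closure contains $[Y,Y]$. Now use induction.
\end{proof}

\subsection{Filtering families and RIO subgroups}

The following lemma is modelled on \cite[Proposition~2.5]{CM}; compare also
\cite[Theorem~3.3]{RW-EC} and \cite[\S3]{LBR}.

\begin{lem}\label{lem:filter}
Let $J$ be a compactly generated subgroup of $G$ and let $U$ be a compact open
subgroup of $G$. Let $\mc F$ be a filtering family of closed subgroups of $G$,
each normalized by $J$, and put $I=\bigcap\mc F$. Then for some $B\in\mc F$, the
set $(B\cap U)I$ is invariant under conjugation by $J$.
\end{lem}

\begin{proof}
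Take a compact symmetric generating set $X$ of $J$, and an open subgroup $V$ of
$G$ with $xVx\inv\le U$ for all $x\in X$. The compact sets $B\cap U$, for
$B\in\mc F$, form a filtering family whose intersection lies in the open set
$VI$. Hence $B\cap U\subseteq VI$ for some $B$. Since $I\le B$, this gives
$(B\cap U)I\subseteq(B\cap V)I$. Conjugation by any $x\in X$ carries the last
set into $(B\cap U)I$.
\end{proof}

The next lemma is contained in \cite[Lemma~4.7]{ReidDistal}.

\begin{lem}\label{lem:IO}
Let $H$ be a compactly generated intersection of open subgroups of $G$. Then $H$
is cocompact in some $E\in\Oc(G)$, and $\Res(E)\le H$ for every such $E$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:filter} with $J=I=H$ to the open subgroups containing $H$.
We obtain a compact open subgroup $W$ such that $WH$ is invariant under
conjugation by $H$. Then $HW\subseteq WH$, so $WH$ is a group, and we can take
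$E=WH$. If $H$ is cocompact in $E$, every open subgroup of $E$ containing $H$
has finite index, so it contains $\Res(E)$. These subgroups intersect in $H$.
\end{proof}

\begin{lem}\label{lem:normal}
Let $N$ be a closed normal subgroup of $G$. Then every $L\in\Oc(N)$ has open
normalizer in $G$, and $N$ is a RIO subgroup.
\end{lem}

\begin{proof}
Let $X$ be a compact generating set of $L$. The conjugation map $G\times X\to N$
sends $\{1\}\times X$ into the open subset $L$ of $N$. So it sends $V\times X$
into $L$ for every sufficiently small compact open subgroup $V$ of $G$. These
$V$ normalize $L$, and the open subgroups $LV$ intersect in $L$.
\end{proof}

\subsection{Elementary groups}

We quote the following properties of the elementary rank.

\begin{thm}\label{thm:known}
Let $G$ be a second-countable \tdlc group.
\begin{enumerate}[(i)]
\item \textup{(\cite[Theorem~4.7 and Lemma~4.12]{Wes})} The recursion
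\eqref{eq:xi} assigns an ordinal to $G$ if and only if $G$ is elementary.
\item \textup{(\cite[Corollary~4.10 and Theorem~4.19]{Wes})} If $G$ is
elementary, its closed subgroups and quotients are elementary of rank at most
$\xi(G)$.
\item \textup{(\cite[Lemma~3.8]{RW-Dense})} If $N$ is a closed normal subgroup
and $N$ and $G/N$ are elementary, then $G$ is elementary and
$\xi(G)\le(\xi(N)-1)+\xi(G/N)$.
\end{enumerate}
\end{thm}

By \eqref{eq:xi}, compact groups and discrete groups have elementary rank at
most $2$. In particular, $\R(K)\le\Res(K)$ for every compactly generated $K$.
The next two lemmas collect further known facts; see \cite[\S3]{RW-Dense} and
\cite[\S2]{Reid}.

\begin{lem}\label{lem:small}
Let $X$ be second-countable.
\begin{enumerate}[(i)]
\item If $X$ is quasi-discrete, then $\xi(X)\le2$.
\item Let $1\le n<\omega$. If the homomorphisms from $X$ to elementary groups of
rank at most $n$ separate points, then $\xi(X)\le n$.
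\end{enumerate}
\end{lem}

\begin{proof}
Let $O\in\Oc(X)$. For (i), write $O=\grp{F}U$, where $U$ is a compact open
subgroup and $F$ is a finite set of elements with open centralizer. All
sufficiently small open normal subgroups of $U$ are centralized by $F$, hence
normal in $O$. Thus $\Res(O)=\triv$.

For (ii), use induction on $n$, the case $n=1$ being trivial. Let $n>1$, and
suppose $\phi:X\to Y$ with $\xi(Y)\le n$. Then $\phi(O)$ lies in some
$O'\in\Oc(Y)$, and $\phi$ maps $\Res(O)$ into $\Res(O')$, which has rank at most
$n-1$. So $\xi(\Res(O))\le n-1$ by induction, and \eqref{eq:xi} applies.
\end{proof}

\begin{lem}\label{lem:R}
Let $K$ be compactly generated.
\begin{enumerate}[(i)]
\item Every homomorphism from $\R(K)$ to an elementary group of finite rank is
trivial. In particular, $\R(K)$ is topologically perfect.
\item If $H\le K$ is closed and compactly generated, then $\R(H)\le\R(K)$, with
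equality if $\R(K)\le H$.
\item If $\pi:K\to Q$ is a quotient map, then $\R(Q)=\ol{\pi(\R(K))}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $C$ be the intersection of the $K$-conjugates of the kernel. Then
$\R(K)/C$ has finite rank by Lemma~\ref{lem:small}(ii). Hence so does $K/C$, and
therefore $C=\R(K)$. Abelian groups have finite rank by
Lemma~\ref{lem:small}(i).

(ii) The group $H/(H\cap\R(K))$ injects into $K/\R(K)$, so it has finite rank by
Lemma~\ref{lem:small}(ii). If $\R(K)\le H$, apply (i) to the map
$\R(K)\to H/\R(H)$.

(iii) Both $Q/\ol{\pi(\R(K))}$, which is a quotient of $K/\R(K)$, and
$K/\pi\inv(\R(Q))\cong Q/\R(Q)$ have finite rank. This gives the two inclusions.
\end{proof}

\subsection{Comparing simple factors}

The following lemma stands in for the results on normal compressions in
\cite[Proposition~3.8]{RW-Polish} and \cite[Corollary~5.3]{RW-Dense}.

\begin{lem}\label{lem:simple}
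Let $X$ and $N$ be closed normal subgroups of a second-countable group $A$.
Suppose that $X\cap N=\triv$, that $XN$ is dense in $A$, and that $X$ is
topologically perfect. Then $A/N\in\Sc$ if and only if $X\in\Sc$ and
$N=\CC_A(X)$.
\end{lem}

\begin{proof}
We first prove the equivalence with ``topologically simple'' in place of
``in $\Sc$''. Since $N$ centralizes $X$, every closed normal subgroup of $X$ is
normal in $A$. Suppose that $A/N$ is topologically simple. Then $X$ is
nontrivial, hence nonabelian, so $N\le\CC_A(X)<A$ and therefore $N=\CC_A(X)$. If
$B$ is a nontrivial closed normal subgroup of $X$, then $BN$ is dense in $A$ and
centralizes $X/B$. Thus $X/B$ is abelian, which forces $B=X$. Conversely,
suppose that $X$ is topologically simple and $N=\CC_A(X)$. A closed normal
subgroup $B>N$ of $A$ satisfies $\triv\neq[B,X]\le B\cap X$. So $B$ contains
$X$, and hence $B=A$.

Now assume that these equivalent conditions hold. The map $X\to A/N$ is
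injective with dense image, so if $X$ is nondiscrete and compactly generated,
then so is $A/N$. Suppose instead that $A/N\in\Sc$. If $X$ were discrete, its
elements would have open centralizers in $A$, making $A/N$ quasi-discrete and
hence elementary; so $X$ is not discrete. Take a compact open subgroup $U$ of
$A$, and use Lemma~\ref{lem:gen} to write $A=\grp{F}UN$ with $F\subseteq X$
finite. The compact set $(U\cap X)\cup\bigcup_{u\in U}uFu\inv$ generates an open
subgroup of $X$ that is normalized by $F$, $U$ and $N$. This subgroup must be
$X$.
\end{proof}

\section{The order and its rank function}\label{sec:order}

\subsection{The simple quotients of $\R(K)$}

By Lemma~\ref{lem:R}(ii), for $K$ noncompact and $H\in\Oc(K)$ we can restate
Definition~\ref{def:ll} as
\begin{equation}\label{eq:ll}
H\ll K\iff H\cap\R(K)\text{ is cocompact in }H\text{ and }\R(H)\le\Delta(K).
\end{equation}
The ordinal $\rho(K)$ depends only on $K$, and not on the ambient group. It is
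convenient to put $\rho(K)=\infty$ when an infinite descending sequence starts
at $K$; the symbol $\infty$ exceeds all ordinals and absorbs addition. A
noncompact $K$ has its compact open subgroups as predecessors. Consequently
$\rho(K)=0$ exactly when $K$ is compact, and otherwise $\rho(K)$ satisfies
\eqref{eq:rho} and is a successor ordinal or $\infty$.

The conclusions of the next proposition are found in \cite[Lemma~3.2]{Reid},
where they are derived from the theory of chief blocks.

\begin{prop}\label{prop:finite}
Let $K$ be compactly generated. Then $\mc M(K)$ is finite, and every
$M\in\mc L(K)$ has open normalizer in $K$.
\end{prop}

\begin{proof}
Put $R=\R(K)$, and let $J$ be either $K$ or a member of $\Oc(R)$. Let $\mc M_J$
be the set of $M\in\mc L(K)$ such that $M$ has finitely many $J$-conjugates and
the open subgroup $(J\cap R)M/M$ of $R/M$ is not elementary. We claim that
$\mc M_J$ is finite.

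We may assume $\mc M_J\neq\emptyset$. Choose a compact open subgroup $U$ of $K$
with $U\cap R\le J$. As $\mc M_J$ is a union of finite $J$-orbits,
Lemma~\ref{lem:filter} applies to the intersections of its nonempty finite
$J$-invariant subsets. It yields $B=M_1\cap\dots\cap M_n$, with
$M_i\in\mc M_J$, such that $(B\cap U)I$ is $J$-invariant, where
$I=\bigcap\mc M_J$.

Suppose that some $M\in\mc M_J$ is different from all the $M_i$. Let
$\phi:R\to R/M$ be the quotient map, and put $Y=\phi(J\cap R)$. Since $I\le M$,
the compact group $C=\phi(B\cap U)$ is a normal subgroup of $Y$. Each $M_i$ is
maximal among proper closed normal subgroups of $R$, so $\phi(M_i)$ is
nontrivial and hence dense. By Lemma~\ref{lem:dense}, $\phi(B)$ is dense in
$R/M$, so $\phi(B)\cap Y$ is dense in $Y$. But for each $b\in B$, we have
$[b,v]\in B\cap U$ for all $v\in R$ close enough to $1$. Thus $Y/C$ is
quasi-discrete, and $Y$ is elementary. This contradiction proves the claim.

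Taking $J=K$ shows that $\mc M(K)$ is finite. Now let $M\in\mc L(K)$. The
nonelementary group $R/M$ is the directed union of the open subgroups $JM/M$ for
$J\in\Oc(R)$, so $M\in\mc M_J$ for some such $J$. The group $\N_K(J)$ is open by
Lemma~\ref{lem:normal}, and it permutes the finite set $\mc M_J$. The stabilizer
of $M$ in $\N_K(J)$ is closed and of finite index, so it is open.
\end{proof}

\subsection{Comparing cocompact subgroups}

\begin{defn}
A closed subgroup $H$ of a compactly generated group $K$ is \textbf{full} in $K$
if it is cocompact and contains $\R(K)$.
\end{defn}

In this situation $H$ is compactly generated, and $\R(H)=\R(K)$ by
Lemma~\ref{lem:R}(ii). Closed cocompact normal subgroups are full, and in
Lemma~\ref{lem:IO} the group $H$ is full in $E$. Put
\[
\mc P(K)=\{L\in\Oc(\R(K))\mid\R(L)\le\Delta(K)\}.
\]

\begin{prop}\label{prop:full}
Let $K$ be compactly generated. If $H$ is full in $K$, then $\rho(H)=\rho(K)$.
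If $K$ is not compact, then
\begin{equation}\label{eq:P}
\rho(K)=\sup\{\rho(L)\mid L\in\mc P(K)\}+1.
\end{equation}
\end{prop}

\begin{proof}
Let $H$ be full in $K$. Then $\R(H)=\R(K)$, so $\mc L(H)=\mc L(K)$. If
$M\in\mc M(H)$, then $\N_K(M)$ is cocompact in $K$. It is also open by
Proposition~\ref{prop:finite}, so it has finite index. Thus $\mc M(H)=\mc M(K)$,
and therefore $\mc P(H)=\mc P(K)$.

Next, for every noncompact compactly generated $K$ we have the following.
\begin{quote}
$(*)$ Each $A\ll K$ has a full subgroup in $\mc P(K)$, and each $L\in\mc P(K)$
is full in some $A\ll K$.
\end{quote}
Indeed, given $A$, take $L=A\cap\R(K)$. Given $L$, take $A=LV$, where $V$ is a
compact open subgroup of $K$ normalizing $L$ (Lemma~\ref{lem:normal}). In both
cases $L$ is cocompact and normal in $A$, so it is full and $\R(L)=\R(A)$. Now
$(*)$ follows from \eqref{eq:ll}.

We show by induction on $\alpha$, for all full pairs $H\le K$ at once, that
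$\rho(H)\le\alpha$ if and only if $\rho(K)\le\alpha$. The groups $H$ and $K$ are
either both compact or both noncompact, which settles the case $\alpha=0$ and
lets us assume they are noncompact. Limit stages are automatic, since $\rho$
takes no limit values. Finally, by \eqref{eq:rho}, $(*)$ and the inductive
hypothesis,
\[
\rho(K)\le\alpha+1\iff\rho(L)\le\alpha\text{ for all }L\in\mc P(K).
\]
The same holds for $H$, and $\mc P(H)=\mc P(K)$. This proves the first
assertion, and \eqref{eq:P} then follows from $(*)$.
\end{proof}

\subsection{Quotient maps}

In this subsection $\pi:K\to Q$ is a quotient map of compactly generated groups,
with kernel $P$, and $R=\R(K)$.

\begin{lem}\label{lem:corr}
The rule $N\mapsto R\cap\pi\inv(N)$ maps $\mc M(Q)$ onto
$\{M\in\mc M(K)\mid R\cap P\le M\}$.
\end{lem}

\begin{proof}
Put $A=\ol{RP}$. By Lemma~\ref{lem:R}(iii), taking preimages identifies
$\mc L(Q)$ with the set of closed normal subgroups $N$ of $A$ such that $P\le N$
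and $A/N\in\Sc$. Given such an $N$, put $M=R\cap N$. Applying
Lemma~\ref{lem:simple} to the subgroups $R/M$ and $N/M$ of $A/M$, we find that
$M\in\mc L(K)$ and that $N$ is the centralizer $\CC_A(R/M)$.

Conversely, suppose that $M\in\mc L(K)$ contains $R\cap P$, and hence $[R,P]$.
Then $M$ is normal in $A$. The group $N=\CC_A(R/M)$ contains $P$ and meets $R$
in $M$, so $A/N\in\Sc$ by Lemma~\ref{lem:simple}. We have thus obtained a
bijection from $\mc L(Q)$ to $\{M\in\mc L(K)\mid R\cap P\le M\}$. It is
$K$-equivariant, so it matches up the finite orbits.
\end{proof}

The next proposition takes the place of \cite[Theorem~3.7]{Reid}.

\begin{prop}\label{prop:quotient}
Suppose that $Q$ is not compact.
\begin{enumerate}[(i)]
\item If $H\ll K$, then $\pi(H)\ll Q$.
\item If $E\ll Q$, then there is $H\ll K$ such that $\pi(H)$ is full in $E$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The group $\pi(H)\R(Q)/\R(Q)$ is a continuous image of the compact group
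$HR/R$. Moreover, $\pi(\Delta(K))\le\Delta(Q)$ by Lemma~\ref{lem:corr}, so
$\R(\pi(H))=\ol{\pi(\R(H))}\le\Delta(Q)$.

(ii) Let $\mc M'$ be the set of $M\in\mc M(K)$ that do not contain $R\cap P$,
and put $T=R\cap\bigcap_{M\in\mc M'}M$. This is a closed normal subgroup of $K$.
For $M\in\mc M'$ the product $M(R\cap P)$ is dense in $R$, so $\pi(M)$ is dense
in $\R(Q)$. Since $\mc M'$ is finite and $\R(Q)$ is topologically perfect,
Lemma~\ref{lem:dense} shows that $\pi(T)$ is dense in $\R(Q)$.

Let $U$ be a compact open subgroup of $K$. The open subgroup $\pi(TU)$ contains
$\R(Q)$. Hence $E_0=E\cap\pi(TU)$ contains $E\cap\R(Q)$ and is full in $E$. In
particular $E_0\in\Oc(\pi(TU))$, so $E_0=\pi(H)$ for some $H\in\Oc(TU)$.

It remains to check that $H\ll K$. The quotient $H/(H\cap T)$ is compact, being
an open subgroup of $TU/T$. This gives condition (a) of
Definition~\ref{def:ll}. It also gives $\R(H)\le T$, which is condition (b) for
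the members of $\mc M'$. By Lemma~\ref{lem:corr}, any other $M\in\mc M(K)$ has
the form $R\cap\pi\inv(N)$ with $N\in\mc M(Q)$. Since
$\pi(\R(H))\le\R(E_0)=\R(E)\le N$, we again have $\R(H)\le M$.
\end{proof}

\begin{cor}\label{cor:quotient}
For every quotient $Q$ of a compactly generated group $K$, we have
$\rho(Q)\le\rho(K)$.
\end{cor}

\begin{proof}
We may assume that $Q$ is noncompact and $\rho(K)=\beta+1<\infty$, and argue by
induction on $\rho(K)$. Given $E\ll Q$, take $H$ as in
Proposition~\ref{prop:quotient}(ii). By Proposition~\ref{prop:full} and the
inductive hypothesis, $\rho(E)=\rho(\pi(H))\le\rho(H)\le\beta$. Hence
$\rho(Q)\le\beta+1$.
\end{proof}

\begin{cor}\label{cor:upper}
Let $N_1,\dots,N_n$ be closed normal subgroups of a group $G$, and for
$K\in\Oc(G)$ put $m(K)=\max_i\rho(KN_i/N_i)$. If $\rho(K)\le\gamma$ whenever
$m(K)=0$, then $\rho(K)\le\gamma+m(K)$ for all $K\in\Oc(G)$.
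\end{cor}

\begin{proof}
We may assume $m(K)=\beta+1<\infty$, and argue by induction on $m(K)$. Let
$H\ll K$. For each $i$, either $HN_i/N_i$ is compact or $HN_i/N_i\ll KN_i/N_i$,
by Proposition~\ref{prop:quotient}(i). So $m(H)\le\beta$, and
$\rho(H)\le\gamma+\beta$ by induction. Hence $\rho(K)\le\gamma+\beta+1$.
\end{proof}

\section{Closure properties of the class $\ES$}\label{sec:closure}

For an arbitrary group $G$, set
\[
\sigma(G)=\sup\{\rho(K)\mid K\in\Oc(G)\}.
\]
Thus $G\in\ES$ if and only if $\sigma(G)<\infty$, and then
$\xs(G)=\sigma(G)+1$. An inequality for $\sigma$ therefore gives both a closure
property and a bound on the rank.

\subsection{RIO subgroups and directed unions}\label{sec:rio}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $H$ be a RIO subgroup of $G$. By Lemma~\ref{lem:IO}, each $L\in\Oc(H)$ is
full in some $E\in\Oc(G)$, and then $\rho(L)=\rho(E)$ by
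Proposition~\ref{prop:full}. Hence $\sigma(H)\le\sigma(G)$, which is (ii).

For (iii), let $E\in\Oc(G)$ and let $U$ be a compact open subgroup of $E$. By
Lemma~\ref{lem:gen}, $E=\grp{F}U$ for a finite set $F$ contained in some
$D\in\mc D$. The group $L=\grp{F,U\cap D}$ belongs to $\Oc(D)$ and is cocompact
in $E$, so it is full in $E$ by Lemma~\ref{lem:IO}. Thus
$\rho(E)=\rho(L)\le\sigma(D)$. Together with (ii), this shows that
$\sigma(G)=\sup_{D\in\mc D}\sigma(D)$. The stated formula follows from the
identity
\begin{equation}\label{eq:sup}
(\sup\nolimits_i\beta_i)+1=(\sup\nolimits_i(\beta_i+1))^+,
\end{equation}
which holds for any family of ordinals, whether or not the supremum is attained.
\end{proof}

\subsection{Comparison with the elementary rank}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We prove by induction on $\xi(G)$ that
\[
\sigma(G)+1\le\xi(G)\le\omega\cdot\sigma(G)+2.
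\]
This is clear for $G=\triv$. For $G\neq\triv$, by \eqref{eq:xi} it is enough to
show that every $K\in\Oc(G)$ satisfies
\[
\rho(K)\le\xi(\Res(K))\le\omega\cdot\rho(K)+1.
\]
If $K$ is compact, this reads $0\le1\le1$. Otherwise put $R=\R(K)$. As $R$ is
elementary, $\mc M(K)$ is empty, so $\mc P(K)=\Oc(R)$ and \eqref{eq:P} becomes
$\rho(K)=\sigma(R)+1$. We have $\xi(R)\le\xi(\Res(K))<\xi(G)$, so the inductive
hypothesis applies to $R$. Since $K/R$ has finite elementary rank,
Theorem~\ref{thm:known} now gives
\[
\rho(K)\le\xi(R)\le\xi(\Res(K))\le\xi(K)\le\xi(R)+\omega
\le\omega\cdot\sigma(R)+2+\omega=\omega\cdot\rho(K).\qedhere
\]
\end{proof}

\subsection{Extensions and residual properties}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
We have $\sigma(N)\le\sigma(G)$ because $N$ is a RIO subgroup
(Lemma~\ref{lem:normal}). Every member of $\Oc(G/N)$ is the image of a member of
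$\Oc(G)$, so $\sigma(G/N)\le\sigma(G)$ by Corollary~\ref{cor:quotient}.

If $K\in\Oc(G)$ has compact image in $G/N$, then $K\cap N$ is full in $K$ and
open in $N$, so $\rho(K)=\rho(K\cap N)\le\sigma(N)$.
Corollary~\ref{cor:upper}, with $n=1$ and $\gamma=\sigma(N)$, now yields
$\sigma(G)\le\sigma(N)+\sigma(G/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
We may assume $\mc N\neq\emptyset$. Put $\beta=\sup_{N\in\mc N}\sigma(G/N)$, so
that $\beta+1=\alpha^+$ by \eqref{eq:sup}. In view of (iv), we need only show
that $\rho(K)\le1+\beta$ for each $K\in\Oc(G)$.

Let $U$ be a compact open subgroup of $K$. By Lemma~\ref{lem:filter}, with $J=K$
and $I=\triv$, there are $N_1,\dots,N_n\in\mc N$ such that, for
$B=K\cap N_1\cap\dots\cap N_n$, the subgroup $B\cap U$ is normal in $K$. Thus
$B$ is compact-by-discrete and has finite elementary rank. If $H\in\Oc(K)$ has
compact image in every $G/N_i$, then $\R(H)\le B$, so $\R(H)=\triv$ by
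Lemma~\ref{lem:R}(i). All predecessors of $H$ are then compact, and
$\rho(H)\le1$. Applying Corollary~\ref{cor:upper} to the normal subgroups
$K\cap N_i$ of $K$, with $\gamma=1$, we obtain
\[
\rho(K)\le1+\max_i\rho(KN_i/N_i)\le1+\beta.\qedhere
\]
\end{proof}

\subsection{Decomposing the groups in $\ES$}\label{sec:decomp}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
(i) The set $\mc M(G)$ is finite by Proposition~\ref{prop:finite}. Given
$L\in\Oc(\Delta(G))$, choose a compact open subgroup $V$ of $G$ normalizing $L$.
Then $L$ is full in $LV$, and $LV\ll G$ by \eqref{eq:ll}. Hence
$\sigma(\Delta(G))+1\le\rho(G)\le\sigma(G)$.

(ii) Let $\mc C$ be the class generated as in the statement. It contains the
elementary groups, and $\mc C\subseteq\ES$ by Theorem~\ref{thm:main}. We show by
induction on $\sigma(G)$ that every $G\in\ES$ lies in $\mc C$. We may assume
that $G$ is compactly generated and not compact. Then $G/\R(G)\in\mc C$, and
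$\Delta(G)\in\mc C$ by (i) and induction. Write $\mc M(G)=\{M_1,\dots,M_n\}$,
and put $B_0=\R(G)$ and $B_i=B_{i-1}\cap M_i$, so that $B_n=\Delta(G)$. It
remains to show that each $B=B_{i-1}/B_i$ lies in $\mc C$.

Work in $A=\R(G)/B_i$, with $N=M_i/B_i$ and $X=\ol{[B,B]}$. We have
$B\cap N=\triv$. By Lemma~\ref{lem:dense}, $B$ has dense image in $A/N$, and
hence so does $X$. Modulo $\ol{[X,X]}$, the group $X$ commutes with the dense
subgroup $XN$, so it is central; then $B$ also commutes with $XN$, so it is
abelian. This shows that $X$ is topologically perfect. Now $X\in\Sc$ by
Lemma~\ref{lem:simple}, and $X\in\ES$ by Theorem~\ref{thm:main}(iv). Since $B/X$
is abelian, hence elementary, we conclude that $B\in\mc C$.
\end{proof}

\begin{rmk}\label{rmk:general}
Reid also proves these theorems with $\Sc$ replaced by
$\mc S\smallsetminus\El$. Here $\El$ is the class of regionally elementary
groups, and $\mc S$ is any class of second-countable groups with the property
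(S) of \cite[\S2.3]{Reid}, for instance the class of all topologically simple
ones. Property (S) requires the members of $\mc S\smallsetminus\El$ to be
topologically simple. It also requires that, given an injective homomorphism
with dense normal image between two nonabelian topologically simple
second-countable groups, one of them lies in $\mc S\smallsetminus\El$ if and
only if the other does. The latter requirement, applied to $X\to A/N$, replaces
the second paragraph of the proof of Lemma~\ref{lem:simple}. Everywhere else we
have used only that groups in $\Sc$ are topologically simple and not elementary.
The proofs above therefore hold in this generality.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{CM}
P.-E. Caprace and N. Monod,
\emph{Decomposing locally compact groups into simple pieces},
Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128.

\bibitem{LBR}
A. Le Boudec and C. D. Reid,
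\emph{Lattices determined by their commensurator},
arXiv:2604.05123 (2026).

\bibitem{ReidDistal}
C. D. Reid,
\emph{Distal actions on coset spaces in totally disconnected, locally compact groups},
J. Topol. Anal. \textbf{12} (2020); arXiv:1610.06696.

\bibitem{Reid}
C. D. Reid,
\emph{A class of well-founded totally disconnected locally compact groups},
arXiv:2108.02952 (2021).

\bibitem{RW-Polish}
C. D. Reid and P. R. Wesolek,
\emph{Chief factors in Polish groups},
arXiv:1509.00719.

\bibitem{RW-Dense}
C. D. Reid and P. R. Wesolek,
\emph{Dense normal subgroups and chief factors in locally compact groups},
Proc. Lond. Math. Soc. (3) \textbf{116} (2018); arXiv:1601.07317.

\bibitem{RW-EC}
C. D. Reid and P. R. Wesolek,
\emph{The essentially chief series of a compactly generated locally compact group},
Math. Ann. \textbf{370} (2018); arXiv:1509.06593.

\bibitem{Wes}
P. Wesolek,
\emph{Elementary totally disconnected locally compact groups},
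Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 1387--1434.

\end{thebibliography}

\end{document}
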